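# Complete localization in power-law diluted chains at and below the inverse-square exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a tight-binding chain in which sites at distance $r$ are joined with probability $p(r)\sim\beta/r^{\alpha}$ and the site energies have arbitrarily weak disorder. We prove that at $\alpha=2$ the whole spectrum is localized for every $\beta$, including values at which the bonds percolate. Localization persists on an interval $\alpha_0\le\alpha\le2$ with $\alpha_0<2$. There the average participation ratio is bounded in the chain length, and the infinite chain has pure point spectrum. For the model $p(r)=p_1/r^{\alpha}$ of Lima and Lyra, one $\alpha_0$ serves for all $p_1\le1$. The critical phase reported for $1.5<\alpha<2$ is therefore absent near the upper end of that range.

---

Quantum percolation asks whether an electron can propagate through a randomly diluted network [1]. An infinite cluster is necessary for propagation, but interference may still confine the electron, as in Anderson localization [2]. Rigorous results that separate the two effects are scarce. On regular trees, infinite clusters were recently shown to appear strictly before absolutely continuous spectrum does [3]. For the undiluted square lattice, a recent preprint establishes pure point spectrum at every positive disorder [4].

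Lima and Lyra [5] posed the problem on a chain with bond probabilities $p(r)=p_1/r^\alpha$ and very weak site disorder. From diagonalizations of up to 1,600 sites, they reported extended states above a threshold in $p_1$ for $\alpha<1.5$. For $1.5<\alpha<2$ they reported a critical phase, with participation ratio growing as $L^{\tau_2}$, $0<\tau_2<1$. Later simulations at $p_1=1$ found extended states up to $\alpha\approx1.68$ [6]. On the rigorous side, the integrated density of states of such graphs has been studied [7], and the fractional moment method gives localization at strong disorder or strong dilution [8]. Localization at all disorder strengths is known for the different model with nonrandom hopping $r^{-a}$, $a>3/2$ [9]. We know of no published proof that the whole spectrum of the diluted chain is localized in its percolating regime at weak disorder.

Here we give such a proof at $\alpha=2$, with no restriction on the amplitude $\beta$ of the bond probability, and on an interval of exponents below 2. The outcome differs from the prediction for power-law random banded matrices, where a variance decaying as $r^{-2}$ produces a line of critical points [10].

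The classical problem shows where the difficulty lies. For $\alpha<2$ there is an infinite cluster once $p(1)$ is close to one, and the same holds at $\alpha=2$ for large $\beta$ [11]. At $\alpha=2$ there is none if $\beta\le1$ and all $p(r)<1$ [12]. For large $\beta$ one cannot cut the chain at single bonds and multiply transfer matrices. Still, its electrical resistance at $\alpha=2$ grows as a power of the length [13], which suggests an insulator.

The Hamiltonian is

$$
H=\sum_x\epsilon_x|x\rangle\langle x|+\sum_{x\ne y}h_{xy}|x\rangle\langle y| .\tag{1}
$$

The $\epsilon_x$ are uniform on $[-W,W]$, with $W>0$. The variable $h_{xy}=h_{yx}$ equals 1 with probability $p(|x-y|)$ and 0 otherwise. All these variables are independent. A pair with $h_{xy}=1$ is called a bond. We assume

$$
b\,r^{-2}\le p(r)\le\beta\,r^{-\alpha}\quad(r\ge1),\qquad p(r)\le1-b\quad(r\ge2).\tag{2}
$$

The case $p(1)=1$ is allowed. The model of Ref. [5] is (1) with $p(r)=p_1/r^\alpha$ and $W=0.0005$.

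Let $\psi^{(k)}$ be the normalized eigenvectors on the open chain $\{1,\dots,L\}$, whose spectrum is almost surely simple. The eigenfunction correlator and the average participation ratio are

$$
Q_L(x,y)=\sum_k|\psi^{(k)}_x\psi^{(k)}_y|,\qquad
P_L=\frac1L\sum_k\Big[\sum_x|\psi^{(k)}_x|^4\Big]^{-1}.
$$

**Theorem.** *For every $W>0$, $\beta>0$ and $0<b<1$ there is $\alpha_0\in[7/4,2)$ with the following property. If (2) holds with $\alpha_0\le\alpha\le2$, then for every $\gamma<\alpha$*

$$
\mathbb E\,Q_L(x,y)\le C_\gamma(1+|x-y|)^{-\gamma},\qquad \sup_L\mathbb E\,P_L<\infty,\tag{3}
$$

*with $C_\gamma$ independent of $L,x,y$. On the infinite chain, $H$ almost surely has pure point spectrum, and*

$$
\mathbb E\sup_t|\langle y|e^{-itH}|x\rangle|\le C_\gamma(1+|x-y|)^{-\gamma}.\tag{4}
$$

*For $p(r)=p_1/r^\alpha$, a single $\alpha_0(W)<2$ works for all $0\le p_1\le1$.*

The proof finds pieces of the chain that act exactly as scatterers with uniformly random phases, in the spirit of Ref. [14]. Analyticity lets us compare such a scatterer with an absorber. This is the mechanism of Lloyd's model [15] and of the Poisson kernel for scattering matrices [16]; see Ref. [17] for recent related work on Cauchy potentials. We then use current conservation across many nested cuts, as in the Nash-Williams resistance bound [18]. A finite-volume criterion of the type in Ref. [19] completes the argument.

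We write $G_\Lambda=(H_\Lambda-E)^{-1}$ for the Green function of a finite set $\Lambda$ at real energy $E$. The Hamiltonians inverted below are almost surely invertible, because their determinants are nonzero polynomials in the site energies. We take $7/4\le\alpha\le2$. Unless stated otherwise, the positive constants $c,C$ depend only on $W,b,\beta$ and an energy cutoff $E_0$.

Two averaging facts will be used. The first is the standard bound [8,19,20], valid for any Hermitian hopping matrix,

$$
\mathbb E_{\epsilon_x,\epsilon_y}|G_\Lambda(x,y)|^{1/2}\le C_W ,\tag{5}
$$

where only the indicated energies are averaged.

The second holds also for non-Hermitian matrices. By Cramer's rule, $G(y,o)=N/(\epsilon_y+\zeta)$ with $N,\zeta$ independent of $\epsilon_y$, and $N=1$ if $y=o$. For all complex $\zeta$, the mean of $|\epsilon_y+\zeta|^{-1/2}$ lies between two constant multiples of $(1+|\zeta|)^{-1/2}$. Suppose that $G'$ is obtained by adding $\sigma|y\rangle\langle y|$ to the Hamiltonian, with $|\sigma|\le1$ and $\sigma$ independent of $\epsilon_y$. Then

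$$
\mathbb E_{\epsilon_y}|G(y,o)|^{1/2}\le C\,\mathbb E_{\epsilon_y}|G'(y,o)|^{1/2},
\qquad \mathbb E_{\epsilon_o}|G(o,o)|^{1/2}\le C.\tag{6}
$$

We begin with the scatterers. A *wire* is a prescribed graph on consecutive sites $a,a+1,\dots,a'$ that contains all nearest-neighbor pairs. Its *terminals* are $a$ and $a'$. If the interior sites have no further bonds, eliminating them at energy $E$ adds a real symmetric $2\times2$ matrix $M$ to the Hamiltonian on the terminals. Define

$$
U=\begin{pmatrix}\rho e^{2i\theta}&i\sqrt{1-\rho^2}\,e^{i(\theta+\theta')}\\ i\sqrt{1-\rho^2}\,e^{i(\theta+\theta')}&\rho e^{2i\theta'}\end{pmatrix},
\qquad M(U)=-i(1+U)(1-U)^{-1}.\tag{7}
$$

Here $\theta,\theta',\rho$ are independent, the angles are uniform on the circle, and $\rho$ is uniform on $[1/3,2/3]$. The matrix $U$ is symmetric and unitary, and its law is invariant under $U\to e^{i\phi}U$. Let $\nu$ be the law of the real symmetric matrix $M(U)$.

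**Lemma 1.** *Given $E_0$, there are $K$ and $q>0$ such that, for each $|E|\le E_0$, some wire with at most $K$ sites satisfies $\mathrm{Law}(M)\ge q\nu$.*

*Proof.* Take $2k$ layers of $d$ sites each, with $d>E_0+W$. Join consecutive layers completely. Join $a$ to all of the first layer and $a'$ to all of the last. A path from $a$ to $a'$ can visit every site once, by alternating between layers 1 and 2, then between layers 3 and 4, and so on. Numbering the sites along this path makes the graph a wire.

Let $\psi$ solve the eigenvalue equation in the interior. Let $s_i$ be its sum over layer $i$, and set $s_0=\psi_a$, $s_{2k+1}=\psi_{a'}$. At a site $z$ of layer $i$ we have $(E-\epsilon_z)\psi_z=s_{i-1}+s_{i+1}$. Hence

$$
s_{i+1}=t_is_i-s_{i-1},\qquad t_i=\Big[\sum_{z\in\text{layer }i}(E-\epsilon_z)^{-1}\Big]^{-1}.
$$

The $t_i$ are independent and identically distributed. Put $\chi_a=s_1$ and $\chi_{a'}=s_{2k}$, so that $\chi=M(\psi_a,\psi_{a'})^{\mathsf T}$. The transfer matrix

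$$
T=\tau(t_{2k})\cdots\tau(t_1),\qquad \tau(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix},
$$

sends $(\chi_a,\psi_a)$ to $(\psi_{a'},\chi_{a'})$, and therefore determines $M$.

Fix $|E_*|\le E_0$ and $v\in(-W,W)$ with $v\ne E_*$. For all $E$ near $E_*$, the variables $E-\epsilon_z$ have density $1/2W$ on a fixed neighborhood of $E_*-v$. When they all equal $E_*-v$, the function $t_i$ has nonzero gradient and value $(E_*-v)/d$. So the density of $t_i$ is bounded below on a fixed open subinterval of $(-1,1)$.

In that interval choose $t_0\neq0$ of the form $2\cos\pi r$ with $r$ rational. Then $\tau(t_0)^{k_0}=1$ for some even $k_0\ge4$. Three entries of $\tau(t_3)\tau(t_2)\tau(t_1)$ are $-t_2$, $t_1t_2-1$ and $1-t_2t_3$. They determine $t_1,t_2,t_3$ smoothly when $t_2\ne0$. The product of $k_0$ factors is thus a submersion into $SL(2,\mathbb R)$ at $(t_0,\dots,t_0)$. Its law dominates a multiple of Haar measure on a bounded open neighborhood $\mathcal V$ of the identity.

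For $i\ge2$, the $i$-fold convolution of this restricted Haar measure has a continuous density that is positive on $\mathcal V^i$. These sets exhaust the group, which is connected. Hence, given any compact set, $k$ can be chosen so that the law of $T$ dominates a multiple of Haar measure on it.

It remains to find the transfer matrix of $M(U)$. For real boundary data put $Z=\chi+i\psi$. The relation $\chi=M(U)\psi$ is equivalent to $Z=U\bar Z$. Its first row gives

$$
\psi_{a'}+i\chi_{a'}=AZ_a+B\bar Z_a,\qquad
A=\frac{e^{-i(\theta+\theta')}}{\sqrt{1-\rho^2}},\quad B=-\frac{\rho\, e^{i(\theta-\theta')}}{\sqrt{1-\rho^2}} .
$$

In these coordinates Haar measure is $d^2B\,d(\arg A)$. Under $\nu$, therefore, $T$ has a bounded density with compact support. This proves the claim for $E$ near $E_*$, and a finite cover of $[-E_0,E_0]$ finishes the proof. ∎

By Lemma 1 we can couple a coin to the interior energies of a wire so that it shows heads with probability $q$ and, given heads, $M$ has law $\nu$. We then call the wire *ideal*. The coin is independent of the bonds.

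To *open* an ideal wire means to replace $M(U)$ by $M(0)=-i\mathbb 1$. This removes the coupling through the wire and makes each terminal absorbing. Consider any real symmetric matrix to which diagonal absorbing terms $-i\Gamma$, $\Gamma\ge0$, have been added. Let $\psi$ be the column of its inverse at a source site $o$. The total absorbed current is

$$
I=\operatorname{Im}\psi_o=\sum_z\Gamma_z|\psi_z|^2 .\tag{8}
$$

The next lemma says that closing an absorber lowers a fractional moment of this current.

**Lemma 2.** *Suppose that one open wire absorbs the fraction $\eta=(|\psi_a|^2+|\psi_{a'}|^2)/I$ of the current, with $\eta=0$ if $I=0$. Let $I_U$ be the current after $M(U)$ is restored on this wire. Then*

$$
\mathbb E_U\,I_U^{1/4}\le I^{1/4}\,(1-\eta^2/144).\tag{9}
$$

*Proof.* Fix $U$, put $M(wU)$ on the wire, and let $f(w)$ be the $(o,o)$ entry of the inverse. For $|w|<1$ the imaginary part of $M(wU)$ is negative definite. A null vector of the full matrix would therefore vanish on both terminals, and would also be a null vector at $w=0$. So $f$ is analytic in the unit disk, with $\operatorname{Im}f\ge0$. Since the matrix is symmetric,

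$$
f'(0)=2i\,\xi^{\mathsf T}U\xi,\qquad \xi=(\psi_a,\psi_{a'})^{\mathsf T}.
$$

If $I=0$, then $\operatorname{Im}f$ vanishes identically and we are done. Otherwise $\operatorname{Im}f/I$ is the Poisson integral of a probability measure $\mu$ on the circle. Its absolutely continuous part has density $v(\phi)=I_{e^{i\phi}U}/I$, and its first Fourier coefficient has modulus $\kappa=|\xi^{\mathsf T}U\xi|/I$.

Choose $\phi_0$ with $\int\cos(\phi-\phi_0)\,d\mu=\kappa$. If $\kappa=1$, then $\mu$ is a point mass and $v=0$ almost everywhere. If $\kappa<1$, the Cauchy–Schwarz inequality gives

$$
\Big(\int v^{1/2}\frac{d\phi}{2\pi}\Big)^2\le\int[1-\kappa\cos(\phi-\phi_0)]\,d\mu\int\frac{d\phi/2\pi}{1-\kappa\cos\phi}=\sqrt{1-\kappa^2}.
$$

In both cases $\int v^{1/4}d\phi/2\pi\le(1-\kappa^2)^{1/8}\le1-\kappa^2/8$.

By (7), the three terms of $\xi^{\mathsf T}U\xi$ are distinct Fourier modes in $(\theta,\theta')$. Thus

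$$
\mathbb E_U\kappa^2\ge\frac{|\psi_a|^4+|\psi_{a'}|^4}{9I^2}\ge\frac{\eta^2}{18}.
$$

The phase invariance of the law of $U$ now gives (9). ∎

We turn to the main estimate. Let $u$ be a large integer, and set

$$
n=u^{30},\qquad \ell=n^3,\qquad m=n^{64},\qquad \alpha_0=2-1/n .
$$

For $\alpha\ge\alpha_0$, assumption (2) gives

$$
\sum_{r'\ge r}p(r')\le C/r\qquad(1\le r\le e^{5n}),\tag{10}
$$

with $C$ independent of $u$. A *block* is an interval with between $\ell$ and $2\ell$ sites. Write $\Omega=[-e^{3n},e^{3n}]$.

**Lemma 3.** *Let $u$ be sufficiently large, $\alpha\ge\alpha_0$ and $|E|\le E_0$. Let $\Lambda$ be a finite disjoint union of blocks containing $0$ and a site $x\notin\Omega$. Let $\mathcal F$ be generated by the pairs with both ends outside $\Omega$ and the site energies outside $\Omega\cup\{x\}$. Then*

$$
\mathbb E\big[\,|G_\Lambda(0,x)|^{1/2}\,\big|\,\mathcal F\big]\le e^{-cu}.\tag{11}
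$$

*Proof.* All probabilities are conditional on $\mathcal F$. We first set up the cuts. For $0\le j\le mn$ let $r_j=e^{n+j/m}$, and let $D_j$ be the union of the blocks that meet $[-r_j,r_j]$. A pair *crosses cut $j$* if exactly one of its ends is in $D_j$. Such pairs are independent of $\mathcal F$.

A bond that crosses some cut is *marked*, and so are its two ends. A marked bond is *short* if it crosses one cut and *long* otherwise. With probability at least $1-e^{-cu}$, the following all hold:

1. Each cut is crossed by at most $n^2$ bonds, of which at most $u$ are long.
2. No bond crosses more than $mu$ cuts.
3. Every marked site $z$ satisfies $e^{n/2}<|z|<e^{5n/2}$.
4. A block containing an end of a long bond contains no end of another marked bond.

Indeed, by (10) the mean number of bonds crossing a cut is at most $Cn$. The mean number crossing both cut $j$ and cut $j+k$ is at most

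$$
C\log\frac{r_{j+k}}{r_{j+k}-r_j-3\ell}.
$$

This is at most $C\log u$ for $k=1$, and at most $Ce^{-u}$ for $k=mu$. A sum of independent indicators with mean $\lambda$ reaches $s$ with probability at most $(e\lambda/s)^s$. The number of cuts is polynomial in $u$, so properties 1 and 2 follow by a union bound.

By (10), property 3 fails with probability at most $Ce^{-n/2}$. A long bond has length at least $e^n/2m$, so the mean number of long bonds at any site is at most $Cme^{-n}$. The mean number of marked bonds is at most $Cmn^2$. Summing over two distinct bonds, property 4 fails with probability at most $Cm^2n^2\ell e^{-n}$.

Now fix all crossing pairs, assuming properties 1–4. We give each marked site a private absorber. A *cell* is an interval that accommodates two consecutive copies of the wire of Lemma 1, sharing one terminal. That terminal is the *center* of the cell. All sites of the cell except the first and last are *inner*. A *window* consists of $u$ consecutive disjoint cells.

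A marked bond ending in a block crosses one of the at most two cuts adjacent to that block. So a block has at most $2n^2$ marked sites, whereas it has room for more than $4n^2$ disjoint windows. We can thus assign disjoint windows to the marked sites, each in the block of its site and free of marked sites. For an end of a long bond we take a window immediately beside it, as property 4 allows. By property 3, all windows lie in $\Omega$ and avoid $0$.

Call a cell in the window of $y$ *usable* if two conditions hold. Both its wires are ideal. Also, the bonds touching its inner sites are exactly those of the two wires, except that the pair joining $y$ to the center is left unexamined.

A cell is usable with probability at least $c$. Only boundedly many pairs must be present, each with probability at least $bK^{-2}$. The pairs that must be absent have length at least 2, and $\prod_{r\ge2}(1-p(r))\ge c$ by (2).

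To handle the dependence between cells, test those of a window in order. Inspect coins and pairs one at a time, and stop each test at its first mismatch. A failed test reveals at most one bond to another cell, and we skip that cell. For a cell that is not skipped, all previously inspected pairs touching its inner sites are absent, as required. Its test therefore succeeds with conditional probability at least $c$. A window thus has no usable cell with probability at most $(1-c)^{u/2}$.

Outside an event of total probability $e^{-cu}$, every marked site $y$ now has a first usable cell $\mathcal C_y$, with center $g_y$. The exceptional event does not involve $\epsilon_0$ or $\epsilon_x$. By (5), it contributes at most $Ce^{-cu}$ to (11).

On the remaining event, condition on all coins and on all pairs except the pairs $\{y,g_y\}$. The latter were never examined, so they remain independent with their original probabilities $\pi_y=p(|y-g_y|)$. By (2),

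$$
\pi_y\ge cn^{-6}\ \text{ for all marked }y,\qquad \pi_y\ge cu^{-2}\ \text{ for ends of long bonds}.\tag{12}
$$

The wires of the cells $\mathcal C_y$ have independent matrices of law $\nu$. The energies at $0$, at $x$ and at the marked sites are still independent and uniform. For the rest of the proof, $\mathbb E$ denotes this conditional expectation.

Eliminate the interiors of the selected wires, add $-i|x\rangle\langle x|$, and put the source at $0$. For a set $Y$ of marked sites, open both wires of every $\mathcal C_y$ with $y\in Y$, and define

$$
F(Y)=\mathbb E\,I^{1/4}.
$$

By Lemma 2, $F$ is nondecreasing in $Y$. Since $I\le|\psi_0|$, (6) gives $F\le C$. When $Y$ is empty, $I=|\psi_x|^2$, so (6) with $\sigma=-i$ gives

$$
\mathbb E|G_\Lambda(0,x)|^{1/2}\le C F(\emptyset).\tag{13}
$$

We may assume that $F(\emptyset)>0$.

For $y\in Y$, let $\eta_y$ be the fraction of the current absorbed in $\mathcal C_y$, and put $\Delta_y=1-F(Y\setminus\{y\})/F(Y)$. Apply Lemma 2 to the two wires of the cell in both orders. This gives $\mathbb E[I^{1/4}\eta_y^2]\le CF(Y)\Delta_y$. By Hölder's inequality,

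$$
\mathbb E(I\eta_y)^{1/4}\le F(Y)^{7/8}\big(\mathbb E[I^{1/4}\eta_y^2]\big)^{1/8}\le CF(Y)\Delta_y^{1/8}.\tag{14}
$$

The same quantity controls the amplitude at $y$. With both wires open, $g_y$ can be coupled only to $y$. If that bond is present, then

$$
\psi_{g_y}=\sigma\psi_y,\qquad \sigma=-(\epsilon_{g_y}-E-2i)^{-1},\qquad c\le|\sigma|\le1/2,
$$

so that $I\eta_y\ge c|\psi_y|^2$. On eliminating $g_y$, the only effect of the bond is to add $\sigma|y\rangle\langle y|$. By (6), the mean of $|\psi_y|^{1/2}$ without the bond is at most $C$ times its mean with the bond. Therefore

$$
\mathbb E|\psi_y|^{1/2}\le C\pi_y^{-1}\,\mathbb E(I\eta_y)^{1/4}\le C\pi_y^{-1}F(Y)\Delta_y^{1/8}.\tag{15}
$$

We now close the absorbers from the inside out. Let $Y_j$ be the set of ends of bonds that cross some cut $j'\ge j$, and let $F_j=F(Y_j)$. This sequence is nonincreasing, and it equals $F(\emptyset)$ for $j>mn$.

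Take $Y=Y_j$ with $j\le mn$. Any site of $Y_j$ inside $D_j$ is an end of a bond crossing cut $j$. Each cell, together with its pair $\{y,g_y\}$, lies in one block, and $x\notin D_j$. Multiply the equation for $\psi$ by $\bar\psi$, sum over $D_j$, and take the imaginary part. The current is either absorbed in $D_j$ or crosses the cut, so

$$
I\le\sum_{\text{bonds }\{y,y'\}\text{ crossing }j}\big(|\psi_y||\psi_{y'}|+I\eta_y+I\eta_{y'}\big).
$$

Take fourth roots, average, and use (14) and (15). After division by $F_j$ this gives

$$
1\le C\sum_{\text{bonds }e\text{ crossing }j}\ \sum_{y\in e}\pi_y^{-1}\Delta_y^{1/8}.\tag{16}
$$

If $e$ is long, properties 2 and 4 show that its ends are not in $Y_{j+mu}$. Then $\Delta_y\le1-F_{j+mu}/F_j$.

If $e$ is short, its ends are not in $Y_{j+2}$. This is immediate for $j=mn$. Otherwise both ends lie in $D_{j+1}$, so a bond from either one across cut $j+2$ would be long, contrary to property 4. Then $\Delta_y\le1-F_{j+2}/F_j$.

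With property 1 and (12), inequality (16) becomes

$$
1\le Cu^3\Big(1-\frac{F_{j+mu}}{F_j}\Big)^{1/8}+Cn^8\Big(1-\frac{F_{j+2}}{F_j}\Big)^{1/8}.
$$

Since $m=n^{64}$, every $j\le mn$ satisfies

$$
F_{j+mu}\le(1-cu^{-24})F_j\qquad\text{or}\qquad F_{j+2}\le(1-c/m)F_j .\tag{17}
$$

Consider the indices from $j$ to $j+mu\le mn$. If the first alternative holds at one of them, then $F_{j+2mu}\le(1-cu^{-24})F_j$. Otherwise the second holds at all of them and gives the smaller factor $e^{-cu/2}$. Repeating this $\lfloor n/2u\rfloor$ times yields $F(\emptyset)\le Ce^{-cu^5}$. With (13) and the bound on the exceptional event, this proves (11). ∎

We next pass from this single scale to all distances and energies. The claim is that, on the chain $\{1,\dots,L\}$,

$$
\mathbb E|G(o,z;E)|^{1/2}\le C(1+|o-z|)^{-\alpha}\qquad\text{for all }L\text{ and all real }E.\tag{18}
$$

Partition the chain into pieces, which will be either single sites or blocks. Let $X(o,z)$ be the maximum of $\mathbb E|G_\Lambda(o,z)|^{1/2}$ over unions $\Lambda$ of pieces containing $o$ and $z$. By (5), $X\le C_W$.

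Given a radius $R$, let $S$ be the union of the pieces of $\Lambda$ that meet $[o-R,o+R]$. It lies within distance $R'$ of $o$, where $R'=R$ for single sites and $R'=R+2\ell$ for blocks. For $|z-o|>R'$, the resolvent identity reads

$$
G_\Lambda(o,z)=-\sum_{x\in S,\ y\in\Lambda\setminus S}G_\Lambda(o,x)\,h_{xy}\,G_{\Lambda\setminus S}(y,z).
$$

Suppose that $\delta(x-o)$ bounds the mean of $|G_\Lambda(o,x)|^{1/2}$, conditional on $h_{xy}=1$ and on $H_{\Lambda\setminus S}$. Then

$$
X(o,z)\le C_W\mathbf 1_{|z-o|\le R'}+\sum_y\Pi(y-o)X(y,z),\qquad
\Pi(y)=\mathbf 1_{|y|>R}\sum_{|x|\le R',\,x\ne y}\delta(x)\,p(|x-y|).\tag{19}
$$

It suffices to arrange $\sum_y\Pi(y)\le1/2$. Indeed, $\Pi(y)\le C|y|^{-\alpha}$, with $C$ now depending on $R'$. Among $i$ steps with total displacement $y\neq 0$, one has length at least $|y|/i$. Hence the convolution powers obey $\Pi^{*i}(y)\le Ci^{1+\alpha}2^{-i}|y|^{-\alpha}$, and iterating (19) gives (18).

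We treat large energies first, using single sites as pieces. In this step the constants depend only on $W$ and $\beta$. For $x\ne o$,

$$
(E-\epsilon_o)G_\Lambda(o,x)=\sum_{x'}h_{ox'}G_\Lambda(x',x).
$$

The probability that $o$ has a bond leaving $S$ is at most $CR^{-3/4}$. On that event apply (5) directly. Off it, apply (5) to each term on the right. For $|E|\ge2W$ we may thus take $\delta(0)=C_W$, and $\delta(x)=C(|E|^{-1/2}+R^{-3/4})$ for $x\ne0$. This gives

$$
\sum_y\Pi(y)\le CR^{-3/4}+CR^{1/4}\big(|E|^{-1/2}+R^{-3/4}\big).
$$

Choose $R$, and then $E_0$, so that this is at most $1/2$ for all $|E|>E_0$.

For $|E|\le E_0$ we use blocks as pieces and take $R=e^{4n}$. Chains with $L<\ell$ are already covered by (5). By (5) and Lemma 3 we may take $\delta(x)=C_W$ for $|x|\le e^{3n}$, and $\delta(x)=e^{-cu}$ otherwise. Then (10) gives

$$
\sum_y\Pi(y)\le Ce^{-n}+C(n+\ell)e^{-cu}.
$$

Since $n$ and $\ell$ are powers of $u$, this is at most $1/2$ for large $u$. Fixing such a $u$ fixes $\alpha_0<2$ and proves (18).

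For the Lima–Lyra model we also need uniformity in $p_1$. Single sites with $R=0$ give $\Pi(y)=C_Wp(|y|)$. This proves (18) for $p_1$ below some $p_*(W)>0$. For $p_*\le p_1\le1$, assumption (2) holds with $\beta=1$ and $b=\min(p_*,1/2)$. One $\alpha_0$ therefore covers all $p_1$.

It remains to go from Green functions to eigenstates, which we do by the standard spectral averaging argument [20]. Fix everything except $\epsilon_x$, and write $G(y,x;E)=N(E)/(\epsilon_x+\zeta(E))$. For almost every $\epsilon_x$, an eigenstate with energy $E$ and $\psi_x\ne0$ satisfies $\epsilon_x=-\zeta(E)$, $\psi_y=N(E)\psi_x$ and $dE/d\epsilon_x=|\psi_x|^2$. Changing variables,

$$
\mathbb E_{\epsilon_x}\sum_{|E_k|\le\lambda}|\psi^{(k)}_x|^{3/2}|\psi^{(k)}_y|^{1/2}
=\frac1{2W}\int_{-\lambda}^{\lambda}\mathbf 1_{|\zeta|\le W}\,|N|^{1/2}dE
\le\frac1{\sqrt{2W}}\int_{-\lambda}^{\lambda}\mathbb E_{\epsilon_x}|G(y,x;E)|^{1/2}dE .
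$$

Add the same bound with $x$ and $y$ exchanged, and use $2st\le s^{3/2}t^{1/2}+s^{1/2}t^{3/2}$. By (18), the energies $|E_k|\le\lambda$ contribute at most $C\lambda(1+|x-y|)^{-\alpha}$ to $\mathbb E\,Q_L(x,y)$.

To bound the other energies, expand powers of $H$ in walks. Each step stays in place, reuses an earlier bond, or takes a new bond. With $\bar d=2\sum_rp(r)$ this gives, on any finite or infinite chain,

$$
\mathbb E\langle x|H^{2k}|x\rangle\le(W+2k+\bar d\,)^{2k}.\tag{20}
$$

The Markov and Cauchy–Schwarz inequalities now yield, for every $k$,

$$
\mathbb E\,Q_L(x,y)\le C\lambda(1+|x-y|)^{-\alpha}+C_k\lambda^{-2k}.
$$

Taking $\lambda=(1+|x-y|)^{\alpha-\gamma}$ and $k$ large proves the first bound in (3).

For a normalized vector, Hölder's inequality gives $1\le(\sum_x|\psi_x|)^2\sum_x|\psi_x|^4$. Hence $P_L\le L^{-1}\sum_{x,y}Q_L(x,y)$. The choice $\gamma=3/2$ proves the second bound in (3).

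On the infinite chain, (20) shows that every $|x\rangle$ is almost surely an analytic vector. By Nelson's theorem [21], $H$ is essentially self-adjoint on finitely supported vectors. The finite-chain evolutions then converge strongly to $e^{-itH}$, and (4) follows from (3) by Fatou's lemma. For $\gamma>1$ the bound (4) is summable in $y$. So, almost surely, the probability of finding an electron started at $x$ beyond distance $r$ tends to zero as $r\to\infty$, uniformly in time. The RAGE theorem [20] then gives pure point spectrum. This completes the proof of the theorem.

To summarize, the diluted chain with any site disorder $W>0$ is completely localized at $\alpha=2$ and on an interval below it. In the model of Ref. [5] with $\alpha_0\le\alpha<2$, the classical threshold satisfies $p_1^{(c)}<1$ [11]. Yet the participation exponent is $\tau_2=0$ all the way to $p_1=1$, so this range has neither a critical phase nor a quantum percolation threshold. For the family $p(r)=1-\exp(-\beta/r^\alpha)$, assumption (2) holds uniformly for $\beta$ in compact subsets of $(0,\infty)$, and small $\beta$ is covered by (19) with $R=0$. The value of $\beta$ needed to destroy localization therefore diverges as $\alpha\to2$ and is infinite at $\alpha=2$. The classical threshold stays bounded in the same limit [11].

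The argument has limits. The $\alpha_0$ it provides is extremely close to 2 and depends on $W$, and the case $W=0$ is not covered. It does not prove that extended states exist, nor does it decide whether a critical phase survives elsewhere in $1.5<\alpha<2$. The result is consistent with a single transition near the value $\alpha\approx1.68$ estimated in Ref. [6]. Extending the proof toward that value would require control of cuts crossed by a number of bonds that grows as a power of the radius.

**References**

[1] S. Kirkpatrick and T. P. Eggarter, Phys. Rev. B **6**, 3598 (1972).

[2] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[3] S. Becker and I. Oltman, arXiv:2609.38017.

[4] OpenAI, *Pure-point spectrum for the two-dimensional Anderson model at every positive disorder*, preprint (2026), github.com/openai/math.

[5] R. P. A. Lima and M. L. Lyra, arXiv:cond-mat/0103545.

[6] M. P. da Silva Jr., S. S. Albuquerque, F. A. B. F. de Moura and M. L. Lyra, Braz. J. Phys. **38**, 43 (2008).

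[7] F. Schwarzenberger, arXiv:1011.4192; S. Ayadi, F. Schwarzenberger and I. Veselić, arXiv:1207.2445.

[8] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[9] H. Jiang and Y. Shi, arXiv:2611.02724; see also arXiv:2612.05335.

[10] A. D. Mirlin, Y. V. Fyodorov, F.-M. Dittes, J. Quezada and T. H. Seligman, Phys. Rev. E **54**, 3221 (1996).

[11] C. M. Newman and L. S. Schulman, Commun. Math. Phys. **104**, 547 (1986).

[12] M. Aizenman and C. M. Newman, Commun. Math. Phys. **107**, 611 (1986).

[13] J. Ding, Z. Fan and L.-J. Huang, arXiv:2405.03460 and arXiv:2504.21378.

[14] P. W. Anderson, D. J. Thouless, E. Abrahams and D. S. Fisher, Phys. Rev. B **22**, 3519 (1980).

[15] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[16] P. A. Mello, P. Pereyra and T. H. Seligman, Ann. Phys. (N.Y.) **161**, 254 (1985).

[17] C. Sabot, arXiv:2611.27863.

[18] C. St. J. A. Nash-Williams, Proc. Cambridge Philos. Soc. **55**, 181 (1959).

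[19] M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).

[20] M. Aizenman and S. Warzel, *Random Operators* (American Mathematical Society, Providence, 2015).

[21] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. II (Academic, New York, 1975).
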